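\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\jj}{\mathsf{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\title[Hitchin representations in all symplectic lattices]{Hitchin and maximal representations in every lattice of the symplectic group}
\author{Claude}
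\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every lattice of $\Sp(2n,\R)$, $n\geq2$, contains infinitely many mapping class group orbits of Zariski-dense Hitchin representations, and likewise of Zariski-dense deformations of maximal diagonal representations. In particular, $\Sp(4k+2,\Z)$ has thin surface subgroups for all $k\geq1$. The same argument gives Zariski-dense Hitchin representations in $\SL(m,\Z)$ for every $m\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a lattice in a semisimple Lie group is called \emph{thin} when it is Zariski-dense and has infinite index. We look for thin \emph{surface subgroups}, that is, thin copies of $\pi_1(S_g)$ for a closed orientable surface $S_g$ of genus $g\geq2$. Lattices of $\Sp(2n,\R)$, $n\geq 2$, have property (T), so their Zariski-dense surface subgroups are always thin.

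Audibert \cite{Aud3} found such subgroups in all lattices of $\Sp(2n,\R)$ except those commensurable with a conjugate of $\Sp(4k+2,\Z)$. We remove this exception.

\begin{thmx}\label{thmA}
For every $n\geq2$, the group $\Sp(2n,\Z)$ contains Zariski-dense surface subgroups. They can be chosen to be images of Hitchin representations.
\end{thmx}

Let $\tau_m:\SL(2,\R)\to\SL(m,\R)$ be the irreducible representation. A representation of $\pi_1(S_g)$ in $\SL(m,\R)$, or in $\Sp(m,\R)$, is \emph{Hitchin} if its projectivization can be deformed to a conjugate of $\tau_m\circ j$ with $j$ discrete and faithful \cite{Hit}. A \emph{maximal diagonal representation} in $\Sp(2n,\R)$ is a sum $j\oplus\dots\oplus j$. In $\Sp(2n,\R)$, Hitchin representations and deformations of maximal diagonal representations are maximal, hence discrete and faithful \cite{BIW}.

Zariski-dense Hitchin representations were known in $\SL(3,\Z)$ by Kac--Vinberg \cite{KV} and Long--Reid--Thistlethwaite \cite{LRT}. Long--Thistlethwaite found them in $\SL(4,\Z)$ and $\Sp(4,\Z)$ \cite{LT1}, and in $\SL(2k+1,\Z)$ \cite{LT2}. The last case was also announced by Burger--Labourie--Wienhard, see \cite{Wie}. Audibert \cite{Aud1,Aud2} found infinitely many mapping class group orbits of them in every lattice of $\Sp(2n,\R)$ that is not commensurable with a conjugate of $\Sp(2n,\Z)$. Audibert--Douba--Lee--Marquis \cite{ADLM} obtained Zariski-dense surface subgroups in all the groups $\SL(m,\Z)$, $m\geq 3$, but for $m\geq4$ these are not Hitchin. To our knowledge, no Hitchin representation in $\Sp(2n,\Z)$ or in $\SL(2n,\Z)$ was known for $n\geq3$.

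The constructions of \cite{LT2,Aud1,Aud2,Aud3} bend a representation that factors through $\SL(2,\R)$. The remaining lattices contain no such starting point \cite{Aud1,Aud3}. We argue instead by induction on the dimension, passing from $\SL(n,\Z)$ to $\Sp(2n,\Z)$.

We work with spheres whose cone points have order $2$, and we send each cone point to a positive definite matrix. From such a Hitchin representation in dimension $n$ we build a positive representation of a disc with cone points in an arithmetic subgroup of $\Sp(2n,\Q)$. Its boundary holonomy preserves a rational Lagrangian. We can close up the disc as soon as this holonomy is block diagonal over $\Z$. The obstruction lies in a finite group, and we kill it by inserting a long periodic tube in the sphere. This leads to the following results.

\begin{thmx}\label{thmB}
Let $n\geq2$ and let $\Lambda$ be any lattice of $\Sp(2n,\R)$.
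\begin{enumerate}
\item For some $g\geq2$, $\Lambda$ contains infinitely many $\MCG(S_g)$-orbits of Zariski-dense Hitchin representations of $\pi_1(S_g)$.
\item For some $g\geq2$, $\Lambda$ contains infinitely many $\MCG(S_g)$-orbits of Zariski-dense continuous deformations of maximal diagonal representations of $\pi_1(S_g)$.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thmC}
Let $m\geq3$ and let $\Lambda<\SL(m,\R)$ be commensurable with $\SL(m,\Z)$. For some $g\geq2$, $\Lambda$ contains infinitely many $\MCG(S_g)$-orbits of Zariski-dense Hitchin representations of $\pi_1(S_g)$.
\end{thmx}

Here $\MCG(S_g)$ is the mapping class group. We separate orbits by showing that the images are not conjugate. Part (2) of Theorem \ref{thmB} is the main theorem of \cite{Aud3} with its exception removed. We obtain no useful bound on $g$.

Several of our tools are borrowed. The passage from dimension $n$ to dimension $2n$ is a case of the non-abelianization of Gaiotto--Moore--Neitzke \cite{GMN}, in the noncommutative form studied in \cite{AGRW,KR}. The closing of the disc is a variant of the gluing and doubling constructions of \cite{FG,LM}. Bending is due to Johnson--Millson \cite{JM}. The idea of bending repeatedly, with a passage to a finite cover in between, comes from \cite{LT2}; see also \cite{Zsh}.

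\medskip\noindent
\textbf{Organisation of the paper.}
Section \ref{secBack} collects facts on positivity and on spheres with cone points. Section \ref{secStep} contains the inductive step. In Section \ref{secDef} we run the induction and prove the statements on Hitchin representations. Section \ref{secDiag} treats maximal diagonal representations.

\section{Background}\label{secBack}

\subsection{Positive flags}

The references for this subsection are \cite{Lus,FG,GLW}. Let $\mathcal F_m$ be the variety of complete flags $F=(F^i)_i$ of $\R^m$. Let $E_\infty$ and $E_0$ be the flags of the bases $(e_1,\dots,e_m)$ and $(e_m,\dots,e_1)$. Let $U$ be the upper unipotent group and $\varepsilon_i(t)=I+tE_{i,i+1}$.

The semigroup $U_{>0}$ consists of the products $\varepsilon_{i_1}(t_1)\cdots\varepsilon_{i_N}(t_N)$ with all $t_j>0$, where $(i_1,\dots,i_N)$ is a reduced word for the longest permutation. It does not depend on the word. We have $U_{>0}^\top E_\infty=U_{>0}E_0$, and conjugation by $\Diag(1,-1,1,\dots)$ exchanges $U_{>0}$ and $U_{>0}^{-1}$.

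A tuple of at least three flags is \emph{positive} if in some basis it reads
\[(E_\infty,u_1E_0,\dots,u_kE_0),\qquad u_i\in U,\quad u_i^{-1}u_{i+1}\in U_{>0}.\]
Positivity is preserved by cyclic permutation, reversal, passage to subtuples, and $F\mapsto F^\perp$. A map from a subset of the circle to $\mathcal F_m$ is positive if it sends cyclically ordered tuples to positive tuples. In any basis where a transverse pair $(F,F')$ reads $(E_\infty,E_0)$, the open sets $U_{>0}E_0$ and $U_{>0}^{-1}E_0$ are called \emph{opposite diamonds} of $(F,F')$. We use two standard properties.

\begin{itemize}
\item[(P1)] Suppose that two positive polygons of flags share a side $(F,F')$, and that their other vertices lie in opposite diamonds of $(F,F')$. Then their union is a positive polygon.
\item[(P2)] Let $\zeta$ be a positive map on a dense subset $X$ of the circle. For an arc $I$ with endpoints $a,b\in X$, let $D_I$ be the diamond of $(\zeta(a),\zeta(b))$ that contains the images of the interior points of $I$. If $I'$ lies in the interior of $I$, then $\overline{D_{I'}}\subset D_I$. If $I_1,\dots,I_k$ are disjoint and cyclically ordered, then every element of $D_{I_1}\times\dots\times D_{I_k}$ is positive.
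\end{itemize}

By a \emph{form} we mean a positive definite symmetric matrix $q$. It defines an involution $\theta_q$ of $\mathcal F_m$ by $(\theta_qF)^i=q(F^{m-i})^\perp$. This is orthogonal complementation for the scalar product $x^\top q^{-1}y$. It preserves positivity, and
\[\theta_q\theta_{q'}=qq'^{-1},\qquad g\theta_qg^{-1}=\theta_{gqg^\top}\quad(g\in\GL(m,\R)).\]
For $m\geq3$, the $\theta_q$ and $\PGL(m,\R)$ generate a group $\mathbf G_m$ in which $\PGL(m,\R)$ has index $2$.

\begin{lemma}\label{lemSwap}
Let $F,F'$ be transverse flags. Then $\theta_qF=F'$ if and only if $q$ is diagonal in a basis where $(F,F')=(E_\infty,E_0)$. In that case $\theta_q$ sends each diamond of $(F,F')$ to the opposite one.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, rescale the basis defining the diamond by positive numbers so that $q=I$. Then
\[\theta_q(U_{>0}E_0)=(U_{>0}^{-1})^\top E_\infty=U_{>0}^{-1}E_0.\]
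The last equality is the identity $U_{>0}^\top E_\infty=U_{>0}E_0$ transformed by $\Diag(1,-1,1,\dots)$.
\end{proof}

\subsection{Hitchin representations}

\begin{theorem}[Labourie \cite{Lab}, Fock--Goncharov \cite{FG}]\label{thmLab}
Let $\rho:\pi_1(S_g)\to\PGL(m,\R)$ be Hitchin. The image of each non-trivial element is represented by a matrix with distinct positive eigenvalues. Only finitely many conjugacy classes have given eigenvalues. There is a continuous, equivariant, positive map $\xi:\partial\pi_1(S_g)\to\mathcal F_m$ that sends attracting fixed points to attracting flags.
\end{theorem}

\begin{theorem}[Guichard, see {\cite[Corollary 1.5]{Sam}}]\label{thmGui}
The identity component of the Zariski closure of a Hitchin representation is conjugate to one of $\tau_m(\SL_2)$, $\Sp_m$ ($m$ even), $\SO_m$ ($m$ odd), $\mathrm G_2$ ($m=7$), $\SL_m$.
\end{theorem}

The logarithms of the eigenvalues of an element of $\tau_m(\SL_2)$ form an arithmetic progression. In every group of the list other than $\SL_m$, the eigenvalues of an element are stable under inversion.

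\begin{theorem}[Prasad--Rapinchuk \cite{PR}]\label{thmPR}
Let $H$ be a connected absolutely almost simple $\Q$-group. Every Zariski-dense subgroup of $H(\Q)$ contains a regular semisimple element of infinite order with the following property. The Galois group of $\Q$ acts on the characters of the maximal torus containing it through a group that contains the Weyl group.
\end{theorem}

\subsection{Spheres with cone points}

A \emph{half-turn} is an element of order $2$ in $\PSL(2,\R)$. A tuple $(x_1,\dots,x_r)$ of half-turns with $x_1\cdots x_r=1$ is \emph{closed} if it is a standard generating system for an oriented hyperbolic sphere with $r$ cone points of angle $\pi$. We always take $r\geq6$ even. We write $\Delta$ for the group generated by the $x_i$, and $\Delta^+$ for the subgroup of even words, which is a surface group. Any closed tuple of elements of $\Delta$ generates a cocompact group, so a subgroup of finite index.

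We recall the description of closed tuples by ideal polygons. Let $p_0,\dots,p_{k-1}$ be cyclically ordered points of $\partial\mathbb H^2$, and put $p_k=p_0$. Let $x_i$ be a half-turn exchanging $p_{i-1}$ and $p_i$, so that $c=x_k\cdots x_1$ fixes $p_0$.

\begin{itemize}
\item[(H)] If $c$ is hyperbolic and $c=yy'$ for two half-turns $y,y'$, then $(x_1,\dots,x_k,y,y')$ is closed, for the orientation given by the cyclic order of the $p_i$. Every closed tuple arises in this way.
\end{itemize}

Indeed, the $x_i$ uniformize a disc with $k$ cone points, and the polygon spirals towards its geodesic boundary. The half-turns $y,y'$ fold this boundary onto a segment.

Closed tuples are preserved by conjugation, cyclic permutation, and the braid moves $(u,v)\mapsto(v,vuv)$ and $(u,v)\mapsto(uvu,u)$. They can also be \emph{pasted}. Suppose that $(A,B)$ and $(A',B')$ are closed, that all four blocks have length at least $2$, and that $A$ and $A'$ have the same product. Then $(A,B')$ is closed. To see this, cut both spheres along the geodesic of that product and glue the disc of $A$ to the disc of $B'$. A disc with two cone points is degenerate, and gluing it amounts to folding.

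\begin{lemma}\label{lemTube}
Write a closed tuple as $(y,y',Y,a,b)$, where $Y$ is a block of length $r-4$. Put $c=yy'$ and $Z=(Y,\,acYc^{-1}a)$. Let $w_0=1$ and $w_j=w_{j-1}\sigma_j$, where $\sigma_j\in\{ay,ay'\}$ is arbitrary. For every $K\geq1$ there are $z,z'\in\Delta$ such that
\[(y,\ y',\ z,\ w_0Zw_0^{-1},\dots,w_{K-1}Zw_{K-1}^{-1},\ z')\]
is closed.
\end{lemma}

\begin{proof}
Conjugating by $a$ and permuting cyclically shows that $(a,aba,aya,ay'a,aYa)$ is closed. The blocks $(y,y',Y)$ and $(a,aba)$ both have product $ba$. Hence $(y,y',Y,aya,ay'a,aYa)$ is closed. Braiding the pair $(aya,ay'a)$ to the end, we find that $(y,y',Z,aya,ay'a)$ is closed.

The block $(y,y',Z)$ has product $ac^{-1}a=\sigma_1c\sigma_1^{-1}$. We may therefore paste it to the $\sigma_1$-conjugate of any closed tuple that begins with $(y,y')$. By induction on $K$ we get a closed tuple
\[(y,y',w_0Zw_0^{-1},\dots,w_{K-1}Zw_{K-1}^{-1},z',z'').\]
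Move $z''$ cyclically to the front and braid it past $(y,y')$. It becomes $z=c^{-1}z''c$.
\end{proof}

\begin{lemma}\label{lemSimple}
There is an infinite subgroup $N<\Delta^+$, normal in a finite index subgroup of $\Delta$, with the following property. Let $\lambda\in N\setminus\{1\}$ and let $\Delta_0\lhd\Delta$ have finite index. Then there are a closed tuple $(z_1,\dots,z_s)$ in $\Delta$ and an even $l$ with $2\leq l\leq s-2$ such that $z_1\cdots z_l\in\lambda\Delta_0$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{lemTube}. Let $\Sigma=\langle ay,ay'\rangle=\langle ay,c\rangle$ and $\Delta'=\langle\Sigma,Z\rangle$. Since $aca\in\Sigma$, the group $\Delta'$ is generated by $ay$, $c$, $Y$ and $aYa$. The element $y$ inverts $ay$ and $c$. It conjugates $Y$ and $aYa$ to $\Sigma$-conjugates of $aYa$ and $Y$. So $y$ normalizes $\Delta'$, and $\Delta'$ has index at most $2$ in $\Delta=\langle\Delta',y\rangle$.

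Let $N$ be the group of even words in the elements $wzw^{-1}$, where $w\in\Sigma$ and $z$ is an entry of $Z$. It is infinite and normal in $\Delta'$. Write $\lambda$ as such a word, of length $l$. In the finite group $\Delta/\Delta_0$, the semigroup generated by $ay$ and $ay'$ is the whole image of $\Sigma$. We can thus choose the $\sigma_j$ so that, modulo $\Delta_0$, the letters of $\lambda$ appear in the right order among the entries of the blocks $w_jZw_j^{-1}$. Braid moves bring these $l$ entries to the front without changing them.
\end{proof}

\section{From dimension $n$ to dimension $2n$}\label{secStep}

\subsection{Hitchin tuples}

Let $m\geq3$ and let $(x_1,\dots,x_r)$ be closed. We consider tuples of forms $(q_1,\dots,q_r)$ such that $x_i\mapsto\theta_{q_i}$ defines a homomorphism $\rho:\Delta\to\mathbf G_m$.

Normalize $\tau_m$ so that it commutes with transposition. If $x_i$ is centred at $g_i\cdot\sqrt{-1}$, the forms $\tau_m(g_ig_i^\top)$ give such a tuple. They are proportional to $\tau_m(x_i)Q^{-1}$, where $Q$ is the bilinear form preserved by $\tau_m$. We call this tuple and its conjugates \emph{Fuchsian}.

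A \emph{Hitchin tuple} is a tuple that can be deformed to a Fuchsian one through such tuples. The restriction of $\rho$ to $\Delta^+$ is then Hitchin. Its limit map $\xi$ is equivariant under all of $\Delta$, because $\theta_q$ sends the attracting flag of $g$ to that of $\theta_qg\theta_q$.

A Hitchin tuple is \emph{integral} if the $q_i$ are rational and all the $q_iq_j^{-1}$ preserve a common lattice of $\Q^m$. After a rational change of basis this lattice is $\Z^m$. Any closed tuple in $\Delta$ is sent by $\rho$ to a Hitchin tuple. If the original tuple is integral then so is the new one, after scaling its forms $q$ so that $qq_1^{-1}\in\GL(m,\Z)$.

The next proposition recognizes Hitchin tuples. Note that it makes no assumption on the order of the eigenvalues of $\gamma$ along $F_0$.

\begin{proposition}\label{propClose}
Let $k\geq4$ be even, let $(F_0,\dots,F_{k-1})$ be a positive tuple in $\mathcal F_m$, and put $F_k=F_0$. Let $q_1,\dots,q_k$ be forms with $\theta_{q_i}F_{i-1}=F_i$. Suppose that the eigenvalues of $\gamma=\theta_{q_k}\cdots\theta_{q_1}$ have distinct moduli, and that $\gamma=\theta_q\theta_{q'}$ for two forms $q,q'$. Then $(q_1,\dots,q_k,q,q')$ is a Hitchin tuple.
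\end{proposition}

\begin{proof}
We first show that $F_0$ may be replaced by the attracting flag $F^+$ of $\gamma$. Take an ideal polygon $(p_i)$ and half-turns $x_i$ on its sides such that $c=x_k\cdots x_1$ is parabolic. The $x_i$ generate a free product $\Theta$ of groups of order $2$. It tiles $\mathbb H^2$ by copies of the polygon, and the stabilizer of $p_0$ is $\langle c\rangle$. Put $\rho(x_i)=\theta_{q_i}$ and $\zeta(wp_0)=\rho(w)F_0$ for $w\in\Theta$. By Lemma \ref{lemSwap} and (P1), $\zeta$ is a positive map on the dense set $X=\Theta p_0$.

Choose an arc $I'$ that avoids $p_0$, and a flag $F\in D_{I'}$ transverse to the repelling flag of $\gamma$. Then $\gamma^jF\in D_{c^jI'}$ tends to $F^+$, while the arcs $c^jI'$ shrink to $p_0$. By (P2), $F^+\in D_I$ for every arc $I$ around $p_0$. Hence $\theta_{q_i}\cdots\theta_{q_1}F^+$ lies in the diamond of the arc $x_i\cdots x_1I$ around $p_i$. Taking $I$ small and using (P2) again, we see that these $k$ flags form a positive tuple.

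It remains to show that the data of the statement, with $F_0$ attracting, form a connected space modulo conjugation. Indeed this space contains a Fuchsian tuple by (H).

Positive polygons form a connected space modulo conjugation. For a given polygon, each $q_i$ ranges over a set of positive diagonal matrices, by Lemma \ref{lemSwap}. Varying $q_k$ multiplies the eigenvalues of $\gamma$ on the quotients $F_0^i/F_0^{i-1}$ by arbitrary positive numbers. So the $q_k$ that make $F_0$ attracting form a non-empty open convex set in logarithmic coordinates, and this set depends continuously on the other data. Thus the space of polygons with forms $q_1,\dots,q_k$ is connected.

On this space the eigenvalues of $\gamma$ all have the same sign, since this holds at a Fuchsian point. It follows that $q$ can be any form that is diagonal in an eigenbasis of $\gamma$, and that $q$ determines $q'$ up to a positive scalar. These choices form a connected set.
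\end{proof}

\subsection{Positive polygons of isotropic flags}

For $T$ symmetric, $g\in\GL(n,\R)$ and $q$ a form, put
\[
\nn(T)=\begin{pmatrix}I&T\\0&I\end{pmatrix},\qquad
\dd(g)=\begin{pmatrix}g&0\\0&g^{-\top}\end{pmatrix},\qquad
\jj(q)=\begin{pmatrix}0&q\\-q^{-1}&0\end{pmatrix},
\]
and $\nn^-(T)=\nn(T)^\top$. These matrices lie in the symplectic group of $\Omega=\jj(I)$, and $\jj(q)\jj(q')=-\dd(qq'^{-1})$.

A \emph{complex structure} is a conjugate $J$ of $\Omega$ in $\Sp(2n,\R)$, for instance $\jj(q)$. Then $J\Omega^{-1}$ is a form. The involution $\theta_{J\Omega^{-1}}$ acts as $J$ on \emph{isotropic} flags, that is, on complete flags equal to their symplectic orthogonal. An integral Hitchin tuple is \emph{symplectic} if its forms are $J_i\Omega^{-1}$ for complex structures $J_i$.

For $F\in\mathcal F_n$, let $[\infty,F]$ and $[T,F]$ be the isotropic flags whose subspaces of dimension $j\leq n$ are, respectively,
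\[F^j\oplus0\qquad\text{and}\qquad\{(Ty,y)\mid y\in(F^{n-j})^\perp\}.\]
The following rules are immediate.
\begin{itemize}
\item $\nn(T)$ fixes $[\infty,F]$ and sends $[T',F]$ to $[T+T',F]$.
\item $\dd(g)$ sends $[\infty,F]$ to $[\infty,gF]$ and $[T,F]$ to $[gTg^\top,gF]$.
\item $\jj(q)$ exchanges $[\infty,F]$ and $[0,\theta_qF]$.
\item $\nn^-(q^{-1})$ fixes $[0,F]$ and sends $[\infty,F]$ to $[q,\theta_qF]$.
\end{itemize}

\begin{lemma}\label{lemPos}
Let $T_1,\dots,T_k$ be symmetric matrices such that each $q_i=T_{i+1}-T_i$ is a form. Suppose that
\[(F_\infty,\ F_1,\ \theta_{q_1}F_1,\ F_2,\ \dots,\ F_{k-1},\ \theta_{q_{k-1}}F_{k-1},\ F_k)\]
is positive in $\mathcal F_n$. Then $([\infty,F_\infty],[T_1,F_1],\dots,[T_k,F_k])$ is positive in $\mathcal F_{2n}$.
\end{lemma}

\begin{proof}
Let $(e_i)$ and $(f_i)$ be the standard bases of the two summands of $\R^n\oplus\R^n$. We use the basis
\[(e_1,\dots,e_n,\ f_n,-f_{n-1},\dots,(-1)^{n-1}f_1).\]
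Its two standard flags are $[\infty,E_\infty]$ and $[0,E_0]$. In this basis,
\begin{equation}\label{eqElem}
\dd(\varepsilon_i(t))=\varepsilon_i(t)\varepsilon_{2n-i}(t)\quad(i<n),\qquad \nn(te_ne_n^\top)=\varepsilon_n(t).
\end{equation}

After applying some $\dd(g)$, we may assume that
\[F_\infty=E_\infty,\qquad F_i=u_iE_0,\qquad \theta_{q_i}F_i=u_iu_i'E_0,\qquad u_{i+1}=u_iu_i'u_i'',\]
with $u_i\in U$ and $u_i',u_i''\in U_{>0}$. Then $[T_i,F_i]=g_i[0,E_0]$, where $g_i=\nn(T_i)\dd(u_i)$ is upper unipotent. Fix $i$ and write $u'=u_i'$, $u''=u_i''$. We have
\[g_i^{-1}g_{i+1}=\nn(q)\dd(u')\dd(u''),\qquad q=u_i^{-1}q_iu_i^{-\top},\qquad\theta_qE_0=u'E_0.\]
We must show that this element lies in the semigroup $U_{>0}$ of $\GL(2n,\R)$.

Factor $u'=b_1b_2\cdots b_n$, where $b_1=I$ and $b_j=\varepsilon_{n-j+1}(*)\cdots\varepsilon_{n-1}(*)$ with positive parameters. Put $v_j=b_1\cdots b_je_n$. Then $v_j\in E_0^j$. Each $b_l^{-1}$ is bidiagonal, so
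\[u'^{-1}v_j=b_n^{-1}\cdots b_{j+1}^{-1}e_n\in E_0^{n-j+1}.\]
Thus $v_j\in(\theta_qE_0)^{n-j+1}$, which is the orthogonal of $E_0^{j-1}$ for $q^{-1}$. The $v_j$ are therefore an orthogonal basis for $q^{-1}$, and $q=\sum_jt_jv_jv_j^\top$ with all $t_j>0$. This gives
\[\nn(q)\dd(u')\dd(u'')=\Big(\prod_{j=1}^n\dd(b_j)\,\nn(t_je_ne_n^\top)\Big)\dd(u'').\]

By \eqref{eqElem}, the right side is a product of $n+2n(n-1)=\binom{2n}2$ elementary matrices with positive parameters. We identify the corresponding permutation, viewed as a signed permutation of $1,\dots,n$. The word $(n)(n-1,n)\cdots(1,\dots,n)$ sends $i$ to $-(n+1-i)$, and the word of $u''$ sends $i$ to $n+1-i$. Their product is $i\mapsto-i$, which is the longest permutation of $2n$ letters. So the word is reduced, as required.
\end{proof}

Now let $(s_0,s_1,q_1,\dots,s_{k-1},q_{k-1},s_k)$ be any sequence of $2k$ forms. Put $T_1=0$ and $T_{i+1}=T_i+q_i$. Define complex structures by
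\begin{equation}\label{eqJ}
\begin{gathered}
J_0=\jj(s_0),\qquad J_k=\nn(T_k)\jj(s_k)\nn(-T_k),\\
J_i=\nn(T_i)\,\nn^-(q_i^{-1})\,\jj(s_i)\,\nn^-(-q_i^{-1})\,\nn(-T_i)\qquad(0<i<k).
\end{gathered}
\end{equation}
By the rules above,
\begin{equation}\label{eqSides}
\begin{gathered}
J_0[\infty,F]=[T_1,\theta_{s_0}F],\qquad J_k[T_k,F]=[\infty,\theta_{s_k}F],\\
J_i[T_i,F]=[T_{i+1},\theta_{q_i}\theta_{s_i}F]\qquad(0<i<k).
\end{gathered}
\end{equation}
Put $H_i=\nn(-q_i)\nn^-(q_i^{-1})\jj(s_i)\nn^-(-q_i^{-1})$. It depends only on $(s_i,q_i)$, and it sends $(0,y)$ to $(0,q_i^{-1}s_iy)$. Hence
\begin{equation}\label{eqGamma}
\gamma:=J_k\cdots J_0=\nn(T_k)\,\jj(s_k)\,H_{k-1}\cdots H_1\,\jj(s_0)=-\nn(B)\dd(g)
\end{equation}
for some symmetric matrix $B$, where $g=s_kq_{k-1}^{-1}s_{k-1}\cdots q_1^{-1}s_1s_0^{-1}$.

\subsection{Splitting the boundary holonomy}

We call a matrix $c$ \emph{non-degenerate} if $\det(c\otimes c-I)\neq0$. This means that no two of its eigenvalues, equal or not, have product $1$.

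\begin{proposition}\label{propStep}
Let $n\geq3$. Suppose that there is an integral Hitchin tuple in dimension $n$ whose first two forms $q,q'$ are such that $c=qq'^{-1}$ is non-degenerate. Then there is a symplectic integral Hitchin tuple in dimension $2n$.
\end{proposition}

\begin{proof}
Assume that the invariant lattice is $\Z^n$, and put $L=q^{-1}\Z^n$. Let $\Gamma$ be the stabilizer of $\Z^n\oplus L$ in $\Sp(2n,\Q)$. Scale every form $s$ with $\theta_s\in\rho(\Delta)$ so that $sL=\Z^n$. Then $\nn(s)$, $\nn^-(s^{-1})$ and $\jj(s)$ lie in $\Gamma$.

Let $\mathcal S$ be the lattice of symmetric matrices $X$ with $XL\subset\Z^n$. The endomorphism $X\mapsto X-cXc^\top$ of $\mathcal S$ has non-zero determinant, because $c$ is non-degenerate. Let $M$ be the absolute value of this determinant, so that the image contains $M\mathcal S$. Let $K$ be the exponent of the finite group $\Gamma/\Gamma(M)$, where $\Gamma(M)$ is the congruence subgroup of level $M$.

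\emph{The tube.} Apply Lemma \ref{lemTube} with this $K$ and with all $\sigma_j=ay$. After a cyclic permutation we get a closed tuple $(z_1,\dots,z_{2k},y,y')$ in $\Delta$. Here $k-1=K(r-4)$, so $k$ is odd and $k\geq 3$. Let
\[(s_0,s_1,q_1,\dots,s_{k-1},q_{k-1},s_k)\]
be the forms of $z_1,\dots,z_{2k}$, and define $J_0,\dots,J_k\in\Gamma$ by \eqref{eqJ}. The relation $z_{2k}\cdots z_1=yy'$ gives $g=\pm c$ in \eqref{eqGamma}. Thus $\gamma=\pm\nn(B)\dd(c)$. The eigenvalues of $\gamma$ have distinct moduli, by Theorem \ref{thmLab} and the non-degeneracy of $c$.

\emph{Positivity.} By (H), there are cyclically ordered points $p_0,\dots,p_{2k-1}$, with $p_{2k}=p_0$, such that $z_j$ exchanges $p_{j-1}$ and $p_j$. Put $F_\infty=\xi(p_0)$ and $F_i=\xi(p_{2i-1})$. By \eqref{eqSides}, the matrices $J_0,\dots,J_k$ move each vertex of the polygon
\[([\infty,F_\infty],[T_1,F_1],\dots,[T_k,F_k])\]
to the next one. We have $\theta_{q_i}F_i=\xi(z_{2i+1}p_{2i-1})$, and the point $z_{2i+1}p_{2i-1}$ lies between $p_{2i}$ and $p_{2i+1}$. Since $\xi$ is positive, Lemma \ref{lemPos} shows that the polygon is positive.

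\emph{The congruence.} Let $\tau$ be the ratio of the forms of $a$ and $y$. It represents $\rho(ay)$, and $\dd(\tau)\in\Gamma$. The forms $s_1,q_1,\dots,s_{k-1},q_{k-1}$ come in $K$ consecutive blocks of even length. Each block is obtained from the previous one by $s\mapsto\tau s\tau^\top$. Let $H$ be the product of the $H_i$ over the first block. Then
\[H_{k-1}\cdots H_1=\dd(\tau)^K\big(\dd(\tau)^{-1}H\big)^K\in\Gamma(M).\]
The same computation gives $\nn(T_k)=\prod_i\nn(q_i)\in\Gamma(M)$. By \eqref{eqGamma}, $\gamma$ is congruent modulo $M$ to the block diagonal matrix $\jj(s_k)\jj(s_0)$. Therefore $B\in M\mathcal S$, and $B=X-cXc^\top$ for some $X\in\mathcal S$.

\emph{Closing up.} We now have $\gamma=\pm\nn(X)\dd(c)\nn(-X)=\pm JJ'$, where
\[J=\nn(X)\jj(q)\nn(-X),\qquad J'=\nn(X)\jj(q')\nn(-X)\]
are complex structures in $\Gamma$. By Proposition \ref{propClose}, the forms associated with $J_0,\dots,J_k,J,J'$ are a Hitchin tuple. It is integral and symplectic.
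\end{proof}

\section{Deformations of integral Hitchin tuples}\label{secDef}

\subsection{Centralizers and bending}

Consider an integral Hitchin tuple with invariant lattice $\Z^m$. Let $l$ be even with $2\leq l\leq r-2$. Let $c\in\SL(m,\Z)$ be the representative of $\rho(x_1\cdots x_l)$ with positive eigenvalues.

Index the coordinates of $\R^m$ by the eigenvalues of $c$. Let $W_c$ be the space of vectors whose coordinates sum to zero over the roots of each irreducible factor of the characteristic polynomial of $c$. For a unit $h\in\Z[c]$ with positive eigenvalues, let $v(h)$ be the vector of their logarithms. By Dirichlet's unit theorem, the vectors $v(h)$ form a lattice in $W_c$.

\begin{lemma}\label{lemBend}
For such a unit $h$ there is $t_0\geq1$ such that, for all $t\in t_0\Z$,
\[\big(h^tq_1(h^t)^\top,\dots,h^tq_l(h^t)^\top,\ q_{l+1},\dots,q_r\big)\]
is an integral Hitchin tuple. Up to order, the logarithms of the eigenvalues of $h^tq_l(h^t)^\top q_{l+1}^{-1}$ are the coordinates of $2t\,v(h)+O(1)$.
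\end{lemma}

\begin{proof}
The real powers of $h$ commute with $c$, so they provide a deformation to the original tuple. Some power of $h^\top$ preserves the lattice $q_1^{-1}\Z^m$, which gives integrality. The eigenvalues in question are the squares of the singular values of $q_{l+1}^{-1/2}h^tq_l^{1/2}$. Since $h$ is diagonalizable, these singular values agree with the eigenvalues of $h^t$ up to bounded factors.
\end{proof}

\begin{proposition}\label{propNondeg}
Let $m\geq3$. Suppose that there is an integral Hitchin tuple in dimension $m$. If $m=3$, suppose also that $\rho(\Delta^+)$ is Zariski-dense. Then there is an integral Hitchin tuple in dimension $m$ with $q_1q_2^{-1}$ non-degenerate.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the Zariski closure of the preimage of $\rho(\Delta^+)$ in $\GL(m,\Z)$. It is defined over $\Q$ and is one of the groups of Theorem \ref{thmGui}. Let $N$ be as in Lemma \ref{lemSimple}. The elements of $H(\Z)$ that project to $\rho(N)$ form an infinite group $\tilde N$. It is normalized by a Zariski-dense subgroup of the almost simple group $H$, so it is Zariski-dense in $H$.

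Given $\lambda\in\tilde N\setminus\{\pm I\}$ and a prime $p$, Lemma \ref{lemSimple} lets us replace the tuple by one in which $c\equiv\pm\lambda\pmod p$ for some $l$. We improve the tuple in three steps, redefining $H$ and $\tilde N$ after each.

Suppose first that $H$ is conjugate to $\tau_m(\SL_2)$, so that $m\geq4$. Take $l=2$. The characteristic polynomial of $c$ has at most one linear factor, so $\dim W_c\geq\lfloor m/2\rfloor\geq2$. Choose $h$ so that the coordinates of $v(h)$ do not form an arithmetic progression in any order. After bending with $t$ large, $H$ has rank at least $2$.

Suppose next that $H\neq\SL_m$ has rank at least $2$. Take $\lambda\in\tilde N$ as in Theorem \ref{thmPR}. Its eigenvalues are distinct, and the Weyl orbit of a non-zero weight has more than two elements. So $\lambda$ has an eigenvalue of degree at least $3$. The characteristic polynomial of $\lambda+\lambda^{-1}$ then does not split over $\Q$, so it does not split modulo some prime $p$.

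Arrange that $c\equiv\pm\lambda\pmod p$. A totally positive unit $\mu$ of degree at most $2$ satisfies $\mu+\mu^{-1}\in\Z$. Hence $c$ has an eigenvalue of degree at least $3$, and $W_c$ contains a permutation of $(2,-1,-1,0,\dots,0)$. Choose $h$ with $v(h)$ close to this direction and bend with $t$ large. The new group contains an element whose eigenvalues are not stable under inversion, so now $H=\SL_m$.

Suppose finally that $H=\SL_m$. Non-degeneracy is a non-empty Zariski-open condition on $\SL_m$ for $m\geq3$. Choose a non-degenerate $\lambda\in\tilde N$ and a prime $p$ not dividing $\det(\lambda\otimes\lambda-I)$. Arrange that $c\equiv\pm\lambda\pmod p$. Then $c$ is non-degenerate. Bend with $h=c$ and $t$ large. By Lemma \ref{lemBend}, the ratio of the forms in positions $l$ and $l+1$ is non-degenerate. A cyclic permutation brings them to the front.
\end{proof}

\subsection{The induction}

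\begin{lemma}\label{lemOdd}
There is an integral Hitchin tuple in every odd dimension $m\geq3$. For $m=3$ there is one such that $\rho(\Delta^+)$ is Zariski-dense.
\end{lemma}

\begin{proof}
The $(2,4,6)$ reflection triangle group has an integral Cartan matrix whose diagram is a tree. It therefore lies in the integral orthogonal group of a ternary form of signature $(2,1)$. It contains the reflection group of a right-angled hexagon, hence a closed tuple of length $6$. For odd $m$, the representation $\tau_m$ is the action on harmonic polynomials of degree $(m-1)/2$, which is defined over $\Q$. So the Fuchsian tuple $(\pm\tau_m(x_i)Q^{-1})_i$ is integral.

For $m=3$ we use the representations of Kac--Vinberg \cite{KV}. For $t>0$, let
\[
A=\begin{pmatrix}2&-t&-1\\-2/t&2&-1\\-1&-1&2\end{pmatrix},\qquad
Q=\begin{pmatrix}-2/t&2&-1\\2&-t&-1\\-1&-1&2\end{pmatrix}.
\]
Let $\alpha_i$ be the rows of $A$. The reflections $R_i=I-e_i\alpha_i$ define a representation of the $(3,3,4)$ reflection group. The matrix $Q$ is symmetric and invertible, and $QR_1=R_2^\top Q$, $QR_3=R_3^\top Q$.

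Send the reflection in the axis of symmetry of the triangle to $F\mapsto Q^{-1}F^\perp$. This extends the representation to the $(2,3,8)$ reflection group, with values in $\mathbf G_3$. The half-turn $\beta$ at the vertex of order $2$ is sent to $\theta_q$, where
\[q^{-1}=-QR_3=\begin{pmatrix}1+2/t&-1&-1\\-1&1+t&-1\\-1&-1&2\end{pmatrix}.\]
The leading minors are $1+2/t$, $2+t+2/t$ and $t+2/t$, so $q$ is a form for all $t>0$. At $t=\sqrt2$ the matrix $A$ is symmetric and we obtain the Fuchsian representation. At $t=1$ the $R_i$ are integral and $q$ is rational.

Let $\beta$ act on eight points by $(14)(27)(58)$, and let the rotation of order $3$ act by $(123)(456)$. The product is an $8$-cycle. So a point stabilizer in the $(2,3,8)$ rotation group uniformizes a sphere with cone points of orders $2,2,3,3$. Its cyclic triple cover, branched at the last two points, gives a closed tuple of six conjugates of $\beta$. Even words in them lie in the $(3,3,4)$ reflection group. At $t=1$ we thus get an integral Hitchin tuple.

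If $\rho(\Delta^+)$ were not Zariski-dense, Theorem \ref{thmGui} would give a non-degenerate quadratic form preserved by the $R_i$. Then $A$ would be symmetrizable. But at $t=1$ we have $A_{12}A_{23}A_{31}=-1$ and $A_{21}A_{32}A_{13}=-2$.
\end{proof}

Hitchin representations in $\Sp(4,\Z)$ were first found in \cite{LT1}. We need one with cone points of order $2$, so we give a direct argument.

\begin{lemma}\label{lemFour}
There is a symplectic integral Hitchin tuple in dimension $4$.
\end{lemma}

\begin{proof}
Consider the following elements of $\Sp(4,\Z)$:
\[
a=\begin{pmatrix}0&0&0&-1\\1&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad
S_0=\begin{pmatrix}2&1&2&1\\1&1&1&1\\2&1&3&0\\1&1&0&3\end{pmatrix}.
\]
We have $a^2=-\Omega$, and $S_0$ is a form. Let $\mathcal Y_\pm$ be the set of forms $S\in\Sp(4,\R)$ such that
\[\tr(a^{-1}S)=\pm1,\qquad\tr\big((a^{-1}S)^2\big)=-1.\]
A direct computation gives $S_0\in\mathcal Y_+$. For $S\in\mathcal Y_\pm$, the matrix $S\Omega$ is a complex structure, and $S\Omega a=Sa^{-1}$ has characteristic polynomial $x^4\mp x^3+x^2\mp x+1$. So $(S\Omega,a)$ defines a representation of the $(2,4,5)$ rotation triangle group in $\mathrm{PSp}(4,\R)$, which sends half-turns to complex structures. This group contains a closed tuple of length $6$, given by the vertices of the union of two adjacent right-angled pentagons.

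Identify $\R^4$ with $\mathbb C^2$ so that $a^2=i$ and $a=\Diag(\omega,-\omega)$, where $\omega=e^{i\pi/4}$. Under $\tau_4$, the generator of order $4$ has the primitive eighth roots of unity as eigenvalues, and its square is a complex structure up to sign. So it is conjugate to $a$ by a symplectic similitude. The generator of order $5$ has eigenvalues $e^{\pm i\pi/5}$, $e^{\pm3i\pi/5}$, up to a common sign. Hence a conjugate of the Fuchsian representation comes from $\mathcal Y_+\cup\mathcal Y_-$. Exchanging the two complex coordinates sends $a$ to $-a$ and exchanges these two sets. It therefore suffices to prove that $\mathcal Y_+$ is connected.

The symplectic forms $S$ are the maps $z\mapsto Pz+C\bar z$, where $C$ is an arbitrary complex symmetric matrix and $P=(I+CC^*)^{1/2}$. Put $\alpha=|C_{11}|^2$ and $\beta=|C_{22}|^2$. Then
\[\tr(a^{-1}S)=\sqrt2\,(P_{11}-P_{22}),\qquad\tr\big((a^{-1}S)^2\big)=2\big(\alpha+\beta-2|C_{12}|^2\big),\]
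and $(P_{11}-P_{22})\tr P=\alpha-\beta$. So $\mathcal Y_+$ is defined by
\[|C_{12}|^2=\tfrac12(\alpha+\beta)+\tfrac14,\qquad f:=\sqrt2\,(\alpha-\beta)-\tr P=0.\]

Fix $C_{22}$ and the arguments of $C_{11}$ and $C_{12}$, and use the first equation to view $f$ as a function of $\alpha$. It is negative for $\alpha\leq1$, because $\tr P\geq2$. Now $\tr P$ is the trace norm of the $2\times4$ matrix $(I\ \ C)$. For $\alpha\geq1$ its derivative in $\alpha$ is therefore at most
\[\frac1{2\sqrt\alpha}+\frac1{2|C_{12}|}\leq\frac12+\frac1{\sqrt3}<\sqrt2.\]
So $f$ has exactly one zero, which depends continuously on the fixed data. Thus $\mathcal Y_+$ is homeomorphic to $\mathbb C\times S^1\times S^1$.
\end{proof}

\begin{proposition}\label{propExist}
In every dimension $m\geq3$ there is an integral Hitchin tuple with $q_1q_2^{-1}$ non-degenerate. In every even dimension $m\geq4$ there is a symplectic integral Hitchin tuple.
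\end{proposition}

\begin{proof}
We use induction on $m$. An integral Hitchin tuple is given by Lemma \ref{lemOdd} if $m$ is odd, and by Lemma \ref{lemFour} if $m=4$. If $m=2n\geq6$, it is given by Proposition \ref{propStep} and the induction hypothesis in dimension $n$. In the last two cases the tuple is symplectic. In all cases Proposition \ref{propNondeg} then gives the first assertion.
\end{proof}

\subsection{Mapping class group orbits}

Let $\rho$ be a Hitchin representation of a surface group $\pi$, and let $\delta\in\pi$ be non-trivial. Choose an eigenbasis of $\rho(\delta)$, ordered by eigenvalue, and let $v_\delta$ be the vector of logarithms of the eigenvalues. If $x\in\partial\pi$ is not fixed by $\delta$, positivity shows that all coordinates of the line $\xi^1(x)$ are non-zero. The logarithms of their absolute values define a point of
\[\R^m/\big(\R(1,\dots,1)+\R v_\delta\big).\]
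This point depends continuously on $x$ and is invariant under $\delta$. So these points form a compact set. We call its diameter the \emph{width} of $\rho(\delta)$.

\begin{lemma}\label{lemWidth}
Let $(\rho_t)$ be a sequence of Hitchin representations of $\pi$. Suppose that $\rho_t(\delta)$ has constant eigenvalues and that its width tends to infinity. Then the groups $\rho_t(\pi)$ fall into infinitely many conjugacy classes. In particular, the $\rho_t$ meet infinitely many mapping class group orbits.
\end{lemma}

\begin{proof}
The image of $\xi^1$ is the closure of the set of attracting lines of $\rho(\pi)$. So the width depends only on the conjugacy class of the pair $(\rho(\pi),\rho(\delta))$. By Theorem \ref{thmLab}, in a given Hitchin group the elements with given eigenvalues have only finitely many widths.
\end{proof}

\subsection{Proof of Theorems \ref{thmA}, \ref{thmB}(1) and \ref{thmC}}

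Lattices of $\Sp(2n,\R)$ that are not commensurable with a conjugate of $\Sp(2n,\Z)$ are covered by \cite{Aud1} in the non-uniform case and by \cite{Aud2} in the uniform case. So let $G$ be $\SL_m$ with $m\geq3$, or $\Sp_m$ with $m\geq4$ even, and let $\Lambda$ be commensurable with $G(\Z)$.

Take the tuple given by Proposition \ref{propExist}, with $q_1q_2^{-1}$ non-degenerate if $G=\SL_m$, and symplectic if $G=\Sp_m$. Let $\Gamma<G(\Q)$ be the stabilizer of the invariant lattice, and let $c=q_1q_2^{-1}$. We claim that the vectors $v(h)$, for units $h\in\Z[c]\cap\Gamma$ with positive eigenvalues, span a space $W$ of dimension at least $2$.

If $G=\SL_m$, then $W=W_c$. Every irreducible factor of the characteristic polynomial has degree at least $3$, by non-degeneracy. This proves the claim in this case.

If $G=\Sp_m$, let $*$ be the involution $c\mapsto c^{-1}$ of $\Z[c]$. The units $u/u^*$ are symplectic, so $W$ is the anti-invariant part of $W_c$. There is no linear factor, since the eigenvalues are distinct. A self-reciprocal factor of degree $2d$ contributes $d$ to $\dim W$. A pair of distinct reciprocal factors has degree $d\geq3$ and contributes $d-1$. As $m\geq4$, the claim follows.

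We can therefore choose $h$ so that $v=v(h)$ is not proportional to $v(c)$, and so that its coordinates do not form an arithmetic progression in any order. If $G=\SL_m$, we also require that the set of coordinates of $v$ is not symmetric about $0$. This only excludes finitely many proper subspaces of $W$, because $v(c)$ is not symmetric.

Let $\Gamma_0$ be a torsion-free normal subgroup of finite index in $\Gamma$ that is contained in $\Lambda$. Replacing $h$ by a power, assume that $h\in\Gamma_0$. Since $h$ is a polynomial in $c$, bending with $l=2$ gives the tuple
\[(h^{2t}q_1,\ h^{2t}q_2,\ q_3,\dots,q_r).\]
Let $\rho_t$ be the associated homomorphism. The group $\Delta^+$ is generated by the $x_ix_r$, so $\rho_t|_{\Delta^+}$ does not depend on $t$ modulo $\Gamma_0$. Hence there is a subgroup $\pi<\Delta^+$ of finite index on which every $\rho_t$ lifts to a Hitchin representation in $\Gamma_0<\Lambda$. By Lemma \ref{lemBend}, Theorem \ref{thmGui} and the choice of $v$, this representation is Zariski-dense in $G$ for large $t$.

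Let $\delta\in\pi$ be a non-trivial power of $x_1x_2$. Its image does not depend on $t$. Let $\ell$ and $\ell'$ be the attracting lines of $\rho_0(x_3x_4)$ and $\rho_0(x_1x_3x_4x_1)$. These two elements of $\Delta^+$ share no fixed point with $\delta$. Under $\rho_t$ their attracting lines are $\ell$ and $h^{2t}\ell'$. Since $v$ has sum zero and is not proportional to $v(c)$, the width of $\rho_t(\delta)$ tends to infinity. Lemma \ref{lemWidth} completes the proof.\qed

\section{Deformations of maximal diagonal representations}\label{secDiag}

By the main theorem of \cite{Aud3}, it is enough to prove Theorem \ref{thmB}(2) when $n\geq3$ and $\Lambda$ is commensurable with $\Sp(2n,\Z)$. We obtain a starting point from \eqref{eqJ}, and then bend it in the manner of \cite{Aud3}.

\subsection{A sum of Fuchsian representations}

The matrices $gg^\top$, $g\in\SL(n,\Z)$, are Zariski-dense among the symmetric matrices of determinant $1$. So there is a non-degenerate form $s\in\SL(n,\Z)$ with distinct eigenvalues $\mu_1,\dots,\mu_n$. Let $M$ be the absolute value of the determinant of $X\mapsto X-sXs$ on symmetric matrices. Let $k-1$ be a positive even multiple of the exponent of $\Sp(2n,\Z/M\Z)$.

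In \eqref{eqJ}, take $s_k=s$ and all the other forms equal to $I$. All the $H_i$ are then equal, and $T_k=(k-1)I$. By \eqref{eqGamma}, $\gamma=-\nn(B)\dd(s)$ with $B\equiv0\pmod M$. So $B=X-sXs$ with $X$ integral and symmetric, and $\gamma=JJ'$, where
\[J=\nn(X)\jj(s)\nn(-X),\qquad J'=\nn(X)\jj(I)\nn(-X).\]

The four blocks of each of the matrices $J_0,\dots,J_k,J,J'\in\Sp(2n,\Z)$ are polynomials in $s$. An orthonormal eigenbasis of $s$ therefore splits $\R^{2n}$ into invariant symplectic planes $V_1,\dots,V_n$. On $V_i$, the matrices $J_0,\dots,J_k$ are half-turns on the sides of the ideal polygon $(\infty,0,1,\dots,k-1)$. The element $\gamma$ is hyperbolic there, with eigenvalues $-\mu_i^{\pm1}$.

By (H), we obtain $n$ closed tuples with the same orientation. Let $\tilde\Delta<\SL(2,\R)$ be the preimage of the group generated by the first one. Our matrices define a representation $\rho_0:\tilde\Delta\to\Sp(2n,\Z)$. Since Teichm\"uller space is connected, $\rho_0$ is a continuous deformation of the diagonal embedding of $\tilde\Delta$.

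\subsection{Proof of Theorem \ref{thmB}(2)}

The matrices $J_1$ and $J_2$ act in the same way on all the planes $V_i$. So $J_1J_2$ has two Lagrangian eigenspaces, and $J_1$ exchanges them. Its centralizer is a copy of $\GL(n,\R)$, written in a basis adapted to the $V_i$, on which $J_1$ acts by $b\mapsto b^{-\top}$.

The derived group $\SL(n,\R)$ of this centralizer is defined over $\Q$. By the Borel--Harish-Chandra theorem and Borel density, it meets $\Sp(2n,\Z)$ in a Zariski-dense subgroup. This subgroup is stable under transposition, so it contains a form $b$ with no zero entry. The entries of $b^t$ are then non-zero real exponential polynomials in $t$, and they do not vanish for large $t$.

Let $\rho_t$ be obtained from $\rho_0$ by conjugating $J_1$ and $J_2$ by $b^t$. It is a continuous deformation of $\rho_0$, and it is integral for $t\in\Z$. Let $\Gamma_0<\Lambda$ be a torsion-free normal subgroup of finite index in $\Sp(2n,\Z)$. We restrict to those $t$ for which $b^t\in\Gamma_0$. Then $\pi=\rho_t^{-1}(\Gamma_0)$ is a surface group that does not depend on $t$, and $\rho_t|_\pi$ is a deformation of a maximal diagonal representation with image in $\Lambda$.

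We show that $\rho_t$ is Zariski-dense for large $t$. The generators other than $J_1,J_2$ generate a group that is non-elementary on each $V_i$ and contains $\gamma=JJ'$. Since $\mu_i\neq\mu_j^{\pm1}$ for $i\neq j$, Goursat's lemma shows that its Zariski closure is $\prod_i\SL(V_i)$. Under this product, the decomposition
\[\mathfrak{sp}(2n,\R)=\bigoplus_i\mathfrak{sl}(V_i)\oplus\bigoplus_{i<j}V_i\otimes V_j\]
has no multiplicities, and $[V_i\otimes V_j,V_j\otimes V_l]=V_i\otimes V_l$ for distinct $i,j,l$. So the Lie algebra of the Zariski closure of $\rho_t$ is $\bigoplus_I\mathfrak{sp}(V_I)$, where $I$ runs over a partition of $\{1,\dots,n\}$ and $V_I=\bigoplus_{i\in I}V_i$. The element $b^tJ_1b^{-t}=b^{2t}J_1$ normalizes this Lie algebra, so it permutes the $V_I$. For large $t$ all its blocks $V_j\to V_i$ are non-zero. The partition is therefore trivial.

Finally, as in \cite{Aud3}, we separate orbits by reducing modulo primes. For large $t$, the $\Z$-span of $\rho_t(\pi)$ is an order in $\mathrm M_{2n}(\Z)$. Its index is determined by the discriminant of the trace form, so it depends only on the conjugacy class of $\rho_t(\pi)$. Let $p$ be any prime modulo which $s$ is not scalar, and choose a large $t$ with $b^t\equiv I\pmod p$. Modulo $p$, the representation $\rho_t$ equals $\rho_0$, so it commutes with $\Diag(s,s)$. Hence $p$ divides the index. The indices are thus unbounded, and the $\rho_t$ meet infinitely many mapping class group orbits.\qed

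\end{document}
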